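# Quantum-limited detection of Schwinger boson dynamics via a single qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microwave cross-resonator read out by a qubit is a contact-free probe of time reversal symmetry breaking. Its signal competes with photon loss, thermal photons and reciprocal fluctuations of the sample, at rates $\kappa_\downarrow$, $\kappa_\uparrow$ and $\gamma$. Here, we determine the best precision that this device allows. With $N$ photons and a time $T$, no protocol estimates the nonreciprocal coupling with a variance below $K_N/T$, where $K_N=\kappa_\downarrow/N+\kappa_\uparrow/(N+2)+\gamma/[N(N+2)]$. One transmon with fast feedback attains this value asymptotically for every even $N\ge6$, and to within a factor $(1-N^{-2})^{-1}$ for every odd $N\ge 3$. It needs no register of spin-squeezed ancillas. A bound based on the quantum metric shows that coherent light and polarized Fock states fall short, by a factor of at least $(N+2)/2$ in the limit where reciprocal noise dominates. For purely passive operation, we find a coupling vector and detuning at which the transmon population saturates the loss-limited precision per absorbed photon.

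## I. Introduction

Time reversal broken order often appears as a weak nonreciprocal response on top of a much larger reciprocal one, and optical experiments rely on Sagnac interferometry to separate the two [1]. At microwave frequencies the sample can be placed in a cross-resonator, whose two modes form a Schwinger boson [2], or on a nonlinear ring [3]. Petrides, Arora and Narang proposed coupling the cross-resonator to a transmon, exciting the transmon once, and reading the response of the sample from its population [4]. They located a favorable regime using the quantum metric of the lossless dynamics. They did not derive an estimation error or compare their protocol with the best possible one.

Quantum metrology supplies general precision bounds for Markovian noise and arbitrary control [5–7]. For the frequency of a single lossy mode, the bound is known at all temperatures, and coherent light saturates it at zero temperature [8]. Zhou and Jiang proved that approximate error correction attains such bounds for finite-dimensional probes [9]. Their code is found numerically. Their protocol, like its recent time-dependent extension [10], uses a spin-squeezed state of a number of ancillas that tends to infinity. These results leave open what a device with one qubit can do, and whether it can outperform a coherent drive.

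Here, we answer both questions for a cross-resonator subject to loss, thermal photons and reciprocal noise. We derive a precision bound that depends on the quantum metric of the hybrid state. It gives a closed-form limit for all protocols and a stricter limit for classical light. We then construct a protocol that attains the first limit with the transmon as its only ancillary memory. We also find an optimal operating point for the passive scheme of Ref. [4], which differs from the aligned configuration considered there.

Our protocol entangles the transmon with two mirror-image photon states, chosen so that every quantum jump can be identified afterwards. Each jump then acts as a weak measurement with a known result, and feedback keeps the state pure. The qubit-labelled code follows Ref. [9]. Jump tracking [11], feedback on detected jumps [12], and sensing with monitored or flagged errors [13,14] are also established ideas. We combine them with a weak readout matched to the back-action of the jumps, which takes the place of spin squeezing.

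## II. Device Description

The resonator modes $a,b$ define the photon number $\hat N=a^\dagger a+b^\dagger b$ and the spin $\mathbf S=\frac12(a^\dagger,b^\dagger)\,\boldsymbol\sigma\,(a,b)^T$, with $4\mathbf S^2=\hat N(\hat N+2)$. The device of Ref. [4] has the Hamiltonian

$$H=\omega_0\hat N+\mathbf R\cdot\mathbf S+\omega_q|e\rangle\langle e|+g_0\big[(u_aa^\dagger+u_bb^\dagger)\,|g\rangle\langle e|+\text{h.c.}\big].\tag{1}$$

Here $u=(u_a,u_b)^T$ is a unit vector, and $\mathbf v=u^\dagger\boldsymbol\sigma u$ is the direction of the coupling vector. The components $R_x$ and $R_z$ of the rotation vector describe the reciprocal response and the mode splitting. The component $R_y$ is proportional to the Hall conductivity and is the quantity to be estimated.

We include the environment through

$$\dot\varrho=-i[H,\varrho]+\Big\{\kappa_\downarrow(\mathcal D[a]+\mathcal D[b])+\kappa_\uparrow(\mathcal D[a^\dagger]+\mathcal D[b^\dagger])+\gamma(\mathcal D[S_x]+\mathcal D[S_z])\Big\}\varrho ,\tag{2}$$

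where $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. For linewidth $\kappa$ and thermal occupation $n_{\rm th}$, the rates are $\kappa_\downarrow=\kappa(1+n_{\rm th})$ and $\kappa_\uparrow=\kappa n_{\rm th}$. The last term describes independent white fluctuations of $R_x$ and $R_z$, each with correlator $\gamma\,\delta(t-t')$. It models fast fluctuations of the dielectric anisotropy of a sample that is isotropic on average.

The circular modes $c_\pm=(a\mp ib)/\sqrt2$ diagonalize the signal, $S_y=\frac12(c_+^\dagger c_+-c_-^\dagger c_-)$. We write $|j,m\rangle$ for the state with $j\pm m$ photons in $c_\pm$. With $S_\pm=S_z\pm iS_x$, the dissipator in Eq. (2) is equivalently generated by the six jump operators

$$L_k\in\big\{\sqrt{\kappa_\downarrow}\,c_\pm,\ \ \sqrt{\kappa_\uparrow}\,c_\pm^\dagger,\ \ \sqrt{\gamma/2}\,S_\pm\big\}.\tag{3}$$

A *protocol* of duration $T$ may use any initial state, noiseless ancillas, control Hamiltonians, and instantaneous operations, including measurements and feedback. None of these depends on $R_y$. The protocol ends with the measurement of an observable $O$, which may involve the whole measurement record. Its error is

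$$\delta R_y^2=\frac{\operatorname{Var}O}{(\partial\langle O\rangle/\partial R_y)^2},\tag{4}$$

which we evaluate at $R_y=0$, as appropriate for weak symmetry breaking. The minimum of Eq. (4) over $O$ is the inverse quantum Fisher information.

We say that a protocol *uses $N$ photons* if the time average of $\langle\hat N(\hat N+2)\rangle$ is at most $N(N+2)$. This includes every protocol that never holds more than $N$ photons in the resonator. By convexity, the time average $\bar n$ of $\langle\hat N\rangle$ then satisfies $\bar n\le N$.

## III. Spectral analysis

We begin with the passive scheme, which prepares $|00e\rangle$ and measures the transmon after free evolution. In this section $\kappa_\uparrow=\gamma=0$ and $\kappa_\downarrow=\kappa>0$. The total quantum metric along the time direction used in Ref. [4] is the energy variance of $|00e\rangle$. It equals $g_0^2$ for every sample, so we work directly with Eq. (4).

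Let $\Delta=\omega_0-\omega_q$. In the frame of the transmon, the one-excitation amplitudes evolve under a $3\times3$ matrix with photonic block $\Delta-i\kappa/2+\mathbf R\cdot\boldsymbol\sigma/2$. Eliminating this block gives the transmon propagator $[E-\Sigma(E)]^{-1}$, where

$$\Sigma(E)=-g_0^2\,\frac{\zeta-\mathbf R\cdot\mathbf v/2}{\zeta^2-|\mathbf R|^2/4},\qquad \zeta=\Delta-E-\frac{i\kappa}{2}.\tag{5}$$

If $\mathbf v$ is aligned with the unperturbed rotation vector $(R_x,0,R_z)$, then $\Sigma$ is even in $R_y$. The population then has no linear response at any coupling strength.

We instead tilt the coupling vector and detune the transmon:

$$\mathbf v=\frac{\mathbf W}{|\mathbf W|},\qquad \Delta=\frac{|\mathbf W|}{2},\qquad \mathbf W=(R_x,\kappa,R_z).\tag{6}$$

At $E=0$, the denominator in Eq. (5) becomes $-i\kappa|\mathbf W|/2-R_y^2/4$, and the numerator becomes $\kappa(\kappa-R_y)/(2|\mathbf W|)-i\kappa/2$. The Purcell decay rate [15] is therefore

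$$\Gamma_P=-2\operatorname{Im}\Sigma(0)=\frac{2g_0^2}{|\mathbf W|^2}\,(\kappa-R_y)+O(R_y^2).\tag{7}$$

Its relative change is $-R_y/\kappa$, however large the reciprocal splitting is.

At $g_0=0$ the eigenvalue $0$ is simple, and the other two eigenvalues have imaginary part $-\kappa/2$. For small $g_0$ the propagator thus has a pole at $\Sigma(0)+O(g_0^4)$ with residue $1+O(g_0^2)$, both analytic in $R_y$. The remaining poles contribute $O(e^{-\kappa T/4})$ to the amplitude and to its $R_y$ derivative.

Fix $x>0$ and measure at $T=x/\Gamma_P(R_y=0)$. As $g_0\to0$, the excited-state population obeys $p\to e^{-x}$ and $\partial p/\partial R_y\to xe^{-x}/\kappa$. The mean number of absorbed photons, $\kappa\bar nT$, tends to $1-e^{-x}$. Since $\operatorname{Var}O=p(1-p)$, we obtain

$$\bar n\,T\,\delta R_y^2\;\longrightarrow\;\kappa\left[\frac{\sinh(x/2)}{x/2}\right]^2.\tag{8}$$

We show next that no protocol can bring the left side below $\kappa$. The passive scheme at the point (6) therefore saturates the limit per absorbed photon as $x\to0$, and is within 9% of it at $x=1$. Single photons are known to reach the analogous limit for an optical phase in a chain of interferometers [16]. Here a static coupling and one population measurement suffice.

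## IV. Dynamics and sensing of time reversal symmetry breaking

The passive optimum is slow, since $\bar n=O(g_0^2)$, and it offers no protection against reciprocal noise. We now allow any photon number and all the noise in Eq. (2).

The relevant quantum metric is the one for rotations about the two *reciprocal* axes. For the state $\varrho$ of the resonator and all ancillas, define

$$\mathcal G=4\inf_{\Psi,h_x,h_z}\Big[\|(S_x-h_x)\Psi\|^2+\|(S_z-h_z)\Psi\|^2\Big].\tag{9}$$

Here $\Psi$ is a purification of $\varrho$, and $h_x,h_z$ are Hermitian operators on the purifying system. This is the sum of the quantum Fisher informations for the two rotations [17,18], although we will need only the definition. With $\bar{\mathcal G}$ its time average, every protocol satisfies (see Appendix A)

$$T\,\delta R_y^2\;\ge\;\frac{\kappa_\downarrow}{\bar n}+\frac{\kappa_\uparrow}{\bar n+2}+\frac{\gamma}{\bar{\mathcal G}}.\tag{10}$$

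Reciprocal noise enters because $S_y=i[S_x,S_z]$: random rotations about $x$ and $z$ compose into a rotation about $y$.

With spin variances in place of the metric, Eq. (10) is an instance of the general bounds [5–7], and its first two terms have a single-mode counterpart in Ref. [8]. The metric is what distinguishes classical from entangled probes, because a mixture of coherent states can have spin variances of order $N^2$.

Setting $h_x=h_z=0$ gives $\mathcal G\le\langle\hat N(\hat N+2)\rangle$. Hence every protocol that uses $N$ photons obeys

$$\boxed{\,T\,\delta R_y^2\;\ge\;K_N=\frac{\kappa_\downarrow}{N}+\frac{\kappa_\uparrow}{N+2}+\frac{\gamma}{N(N+2)}\,}\tag{11}$$

Call a protocol *classical* if its state is at all times a mixture of resonator–ancilla product states, in each of which the resonator holds a coherent state or a Fock state of a single polarization. This covers coherent drives with linear optics, arbitrary detection of the output, and classical feedback. At $\kappa_\uparrow=0$ it also covers the Fock-state protocol of Ref. [2]. Such states have $\mathcal G\le2\langle\hat N\rangle$ (Appendix A), so

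$$T\,\delta R_y^2\;\ge\;K_N^{\rm cl}=\frac{\kappa_\downarrow}{N}+\frac{\kappa_\uparrow}{N+2}+\frac{\gamma}{2N}.\tag{12}$$

The same restriction holds for all states with at most one photon, including the hybrid states of Ref. [4].

We now show that one transmon attains Eq. (11). Let $j=N/2$, and let $p_m$ be a probability distribution on values of $m$ that differ by multiples of three, a spacing of the kind used in binomial codes [19]. Define

$$|0_L\rangle=\sum_m\sqrt{p_m}\,|j,m\rangle|g\rangle,\qquad |1_L\rangle=\sum_m\sqrt{p_m}\,|j,-m\rangle|e\rangle .\tag{13}$$

Put $\mu=\sum_m p_mm$ and $\nu=\sum_m p_mm^2$, and assume $0<\mu<j$. Let $Y,Z$ be the logical Pauli operators, and set $|+\rangle=(|0_L\rangle+|1_L\rangle)/\sqrt2$ and $|\!\perp\rangle=Y|+\rangle$.

The protocol starts in $|+\rangle$ and repeats two operations.

(i) After each short interval $\tau$, determine which jump in Eq. (3), if any, has occurred. After a jump, map the state back to the code and apply the logical rotation that would restore $|+\rangle$. For a code with a single value of $m$, the required measurement is that of $\hat N$ and $S_y+m(|e\rangle\langle e|-|g\rangle\langle g|)$.

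(ii) After each longer interval $t_0$, make a weak measurement with outcomes $\pm1$ and Kraus operators

$$E_\pm=\frac1{\sqrt2}\Big(|+\rangle\langle+|\;\pm\sqrt{1-\beta^2}\,|+\rangle\langle\perp\!|\;+\beta\,|\!\perp\rangle\langle\perp\!|\Big).\tag{14}$$

The observable $O$ is the sum of the outcomes in step (ii). Neither step requires knowledge of $R_x$, $R_z$ or $\omega_0$.

In the limit $\tau\to0$, the jumps damp the signal at the rate $\Gamma=2\mu^2K$, where (see Appendix B)

$$K=\sum_{(r,q)}\frac{r}{q+\sqrt{q^2-\mu^2}},\qquad (r,q)=(\kappa_\downarrow,\,j),\ (\kappa_\uparrow,\,j+1),\ \big(\tfrac\gamma2,\,j(j+1)-\nu\big).\tag{15}$$

We choose $\beta=e^{-\Gamma t_0}$, so that the readout damps the signal as much as the environment does. This is the analogue of critically coupling a resonator. For $T$ a multiple of $t_0$ with $2\Gamma T>1$, the error then satisfies

$$T\,\delta R_y^2\;\le\;K\;\frac{\Gamma t_0/2}{\tanh(\Gamma t_0/2)}\left(1-\frac1{2\Gamma T}\right)^{-2}.\tag{16}$$

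The right side tends to $K$ for $t_0\ll\Gamma^{-1}\ll T$. Ordinary Ramsey spectroscopy of a logical qubit dephased at the rate $\Gamma$ would give $eK$ instead. That factor $e$ [20] is the one removed by spin squeezing in Ref. [9].

It remains to choose the code. For even $N\ge6$, take $p_0=1-\epsilon$ and $p_3=\epsilon$. Then $\mu=3\epsilon$ and $\nu=9\epsilon$, so Eq. (15) gives $K\to K_N$ as $\epsilon\to0$. Together with Eq. (11), this proves

$$\inf\;T\,\delta R_y^2=K_N\qquad(N\ge6\text{ even}).\tag{17}$$

The infimum is over all durations and all protocols that use $N$ photons. It is unchanged if the transmon is the only ancilla that stores quantum information between operations.

A simpler code is nearly as good. For a single value $0<m<j$, Appendix B gives

$$K\le\frac{K_N}{1-4m^2/N^2}.\tag{18}$$

For odd $N\ge3$, the doublet $|j,\frac12\rangle|g\rangle$, $|j,-\frac12\rangle|e\rangle$ is thus within a factor $(1-N^{-2})^{-1}$ of the limit. For even $N\ge4$ one can take $m=1$. If $m\ge3/2$, Eqs. (15), (16) and (18) also hold with the transmon in $|g\rangle$ in both code words. The limit can therefore be reached to relative order $N^{-2}$ even if the transmon holds no coherence between operations.

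At zero temperature, the variance of every classical protocol exceeds the optimum by at least the factor

$$\frac{K_N^{\rm cl}}{K_N}=\frac{\kappa+\gamma/2}{\kappa+\gamma/(N+2)}.\tag{19}$$

This tends to $(N+2)/2$ when reciprocal noise dominates. For example, with $\gamma=20\kappa$ and nine photons, the $m=\frac12$ doublet has an asymptotic variance at least 3.8 times smaller than any classical protocol. For $N\gg\gamma/\kappa$, the device performs as if the reciprocal noise were absent.

## V. Conclusions

We have found the precision limit for detecting time reversal symmetry breaking with a noisy cross-resonator, and shown that a single transmon attains it. When loss is the only noise, the passive scheme is optimal per absorbed photon once it is tuned to Eq. (6). With feedback, the transmon is also optimal per unit time. It then suppresses reciprocal noise as $N^{-2}$, whereas classical light suppresses it at best as $N^{-1}$.

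As in Refs. [6,9], the feedback protocol assumes fast and error-free operations. Its performance at a finite correction rate remains to be determined, and we have not shown that the classical bound (12) is tight. The gain in Eq. (19) is appreciable only for $\gamma\gtrsim\kappa$, which points to very high-$Q$ resonators and strongly fluctuating samples as the natural applications.

## Appendix A: Quantum metric

As is usual for bosonic precision bounds [8], we assume that the moments below are finite. Shift $O$ so that $\langle O\rangle=0$. Let $\varrho_t$ be the state at time $t$, let $\Psi$ be any purification of it, and let $O_t$ be $O$ propagated backward from $T$ to $t$ in the Heisenberg picture. First-order perturbation theory gives

$$\frac{\partial\langle O\rangle}{\partial R_y}=\int_0^T s\,dt,\qquad s=-i\langle[O_t,S_y]\rangle .\tag{A1}$$

Between control operations, the master equation gives

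$$\frac{d}{dt}\operatorname{Tr}(\varrho_tO_t^2)=\sum_L\big\|[O_t,L]\Psi\big\|^2=\kappa_\downarrow D_\downarrow+\kappa_\uparrow D_\uparrow+\gamma D_\gamma ,\tag{A2}$$

where

$$D_\downarrow=\sum_\pm\|[O_t,c_\pm]\Psi\|^2,\qquad D_\uparrow=\sum_\pm\|[O_t,c_\pm^\dagger]\Psi\|^2,\qquad D_\gamma=\sum_{i=x,z}\|[O_t,S_i]\Psi\|^2 .$$

All Hamiltonian terms cancel in Eq. (A2). An instantaneous operation $\Phi$ cannot decrease $\operatorname{Tr}(\varrho_tO_t^2)$, by the Kadison–Schwarz inequality $\Phi^\dagger(O)^2\le\Phi^\dagger(O^2)$. Since this trace starts nonnegative,

$$\operatorname{Var}O\ge\int_0^T(\kappa_\downarrow D_\downarrow+\kappa_\uparrow D_\uparrow+\gamma D_\gamma)\,dt.\tag{A3}$$

Each of the three terms separately controls $s$. For loss, we have $\langle[O_t,c^\dagger c]\rangle=2i\operatorname{Im}\langle c^\dagger[O_t,c]\rangle$, so

$$|s|\le\sum_\pm\|c_\pm\Psi\|\,\|[O_t,c_\pm]\Psi\|\le\sqrt{\langle\hat N\rangle D_\downarrow}.\tag{A4}$$

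Writing $S_y=\frac12(c_+c_+^\dagger-c_-c_-^\dagger)$ gives, in the same way,

$$|s|\le\sqrt{(\langle\hat N\rangle+2)D_\uparrow}.\tag{A5}$$

For reciprocal noise, put $\tilde S_i=S_i-h_i$ and $C_i=[O_t,S_i]$. The operators $h_i$ act on the purifying system, so they commute with $O_t$ and with $\mathbf S$. Using $S_y=i[S_x,S_z]$ and the Jacobi identity,

$$[O_t,S_y]=i\big[O_t,[\tilde S_x,\tilde S_z]\big]=i[C_x,\tilde S_z]+i[\tilde S_x,C_z].$$

Each $C_i$ is anti-Hermitian, and therefore

$$|s|\le2\|C_x\Psi\|\,\|\tilde S_z\Psi\|+2\|C_z\Psi\|\,\|\tilde S_x\Psi\|.$$

Neither $s$ nor $D_\gamma$ depends on the choice of $\Psi$, $h_x$ or $h_z$. Applying the Cauchy–Schwarz inequality and taking the infimum in Eq. (9) gives

$$|s|\le\sqrt{\mathcal G\,D_\gamma}.\tag{A6}$$

The Cauchy–Schwarz inequality in time turns Eq. (A4) into $\int D_\downarrow dt\ge(\int s\,dt)^2/(\bar nT)$, and likewise for Eqs. (A5) and (A6). Inserting these three bounds in Eq. (A3) proves Eq. (10).

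Finally, let $\varrho=\sum_l w_l|\psi_l\rangle\langle\psi_l|$. Choose $\Psi=\sum_l\sqrt{w_l}\,|\psi_l\rangle|l\rangle$ and $h_i=\sum_l\langle S_i\rangle_l\,|l\rangle\langle l|$. Then

$$\mathcal G\le4\sum_lw_l\,(\operatorname{Var}_lS_x+\operatorname{Var}_lS_z),$$

with integrals in place of sums for continuous mixtures. A coherent state has $4\operatorname{Var}S_i=\langle\hat N\rangle$. A Fock state of $n$ photons polarized along the unit vector $\mathbf d$ has $4\operatorname{Var}S_i=n(1-d_i^2)$. Classical states thus obey $\mathcal G\le2\langle\hat N\rangle$, which is the familiar separability bound on Fisher information [21]. On the space of at most one photon, $4S_x^2=4S_z^2=\hat N$, and the same inequality follows with $h_i=0$.

## Appendix B: Logical dynamics

*Recovery.* The identity and the operators $S_\pm$, $c_\pm$, $c_\pm^\dagger$ shift $(\hat N,S_y)$ by

$$(0,0),\qquad(0,\pm1),\qquad(-1,\mp\tfrac12),\qquad(+1,\pm\tfrac12).$$

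These seven shifts remain distinct when $S_y$ is taken modulo 3. The two code words also carry orthogonal transmon states. Applying the seven operators to the two code words therefore gives fourteen mutually orthogonal vectors. For the code words $|j,\pm m\rangle|g\rangle$ with $2m\ge3$, the fourteen vectors have distinct values of $(\hat N,S_y)$ and are again orthogonal.

Let $P$ project onto the code. Orthogonality implies $L_kP=V_k\operatorname{diag}(A_k,B_k)$ with $A_k,B_k\ge0$, where the isometries $V_k$ have ranges orthogonal to each other and to the code. In the state $|j,m\rangle$,

$$\langle c_\pm^\dagger c_\pm\rangle=j\pm m,\qquad\langle c_\pm c_\pm^\dagger\rangle=j+1\pm m,\qquad\langle S_\pm S_\mp\rangle=j(j+1)-m^2\pm m .$$

The six jumps thus form three pairs, with

$$(A_k^2,B_k^2)=r\,(q\pm\mu,\;q\mp\mu)\tag{B1}$$

and $(r,q)$ as listed in Eq. (15).

Let $U_k$ be the real rotation that takes the direction $(A_k,B_k)$ to $(1,1)$. The recovery $\mathcal R$ of step (i) has Kraus operators $P$ and $U_kV_k^\dagger$, and it resets the remaining subspace to $|+\rangle$. For $\varrho$ supported on the code and any operator $C$,

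$$\mathcal R(C\varrho)=PCP\varrho,\qquad \mathcal R(L_k\varrho L_k^\dagger)=J_k\varrho J_k^\dagger,\qquad J_k=U_k\operatorname{diag}(A_k,B_k).$$

Moreover, $PS_xP=PS_zP=0$, $PS_yP=\mu Z$ and $P\hat NP=NP$. The coupling term in Eq. (1) changes the photon number and also projects to zero.

We work in the frame of the transmon and denote the generator in Eq. (2) by $\mathcal L$. The code words have a fixed, finite photon number. One cycle therefore acts on the code as $1+\tau\mathcal R\mathcal L+O(\tau^2)$, and the expansion can be differentiated in $R_y$. For fixed $T$ and $t_0$, the probabilities of the finitely many readout records, and their derivatives, converge as $\tau\to0$ to those generated by

$$\dot\varrho=-i\mu R_y[Z,\varrho]+\sum_k\Big(J_k\varrho J_k^\dagger-\frac{A_k^2+B_k^2}{2}\,\varrho\Big).\tag{B2}$$

Here we used $\sum_kA_k^2=\sum_kB_k^2$. The average of $\hat N(\hat N+2)$ is $N(N+2)+O(\tau)$. Any excess over the photon budget is removed by keeping the resonator empty for a vanishing fraction of the time.

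*Noise.* By construction, $J_k|+\rangle=\sqrt{(A_k^2+B_k^2)/2}\,|+\rangle$ and $E_\pm|+\rangle=|+\rangle/\sqrt2$. At $R_y=0$ the state is therefore always $|+\rangle$, and the $M=T/t_0$ outcomes are independent fair signs. Hence $\langle O\rangle=0$ and $\operatorname{Var}O=M$.

*Signal.* Any real $2\times2$ matrix obeys $JYJ^T=(\det J)Y$, and $\det J_k=A_kB_k$. The sum in Eq. (B2) thus maps $Y$ to $-\Gamma Y$, with

$$\Gamma=\frac12\sum_k(A_k-B_k)^2=\sum_{(r,q)}2r\Big(q-\sqrt{q^2-\mu^2}\Big)=2\mu^2K .\tag{B3}$$

Equation (14) gives

$$E_\pm^\dagger E_\pm=\tfrac12\big(1\pm\sqrt{1-\beta^2}\,Y\big),\qquad \sum_\pm E_\pm YE_\pm^\dagger=\beta Y.$$

Since $-i[Z,|+\rangle\langle+|]=Y$, the derivative of the unconditional state at $R_y=0$ has the form $\partial\varrho/\partial R_y=y(t)\,Y/2$. Between readouts $\dot y=2\mu-\Gamma y$. Each readout adds $\sqrt{1-\beta^2}\,y$ to $\partial\langle O\rangle/\partial R_y$ and then multiplies $y$ by $\beta$.

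With $\beta=e^{-\Gamma t_0}$, the value of $y$ just before the $l$th readout satisfies $y_l=\beta^2y_{l-1}+2\mu(1-\beta)/\Gamma$, starting from $y_0=0$. The solution is

$$y_l=\frac{2\mu}{\Gamma}\,\frac{1-\beta^{2l}}{1+\beta}.$$

We have $\sum_{l\ge1}\beta^{2l}\le1/(2\Gamma t_0)$ and $(1-\beta)/(1+\beta)=\tanh(\Gamma t_0/2)$. Summing over the readouts gives

$$\frac{\partial\langle O\rangle}{\partial R_y}\ge\frac{2\mu M}{\Gamma}\sqrt{\tanh\frac{\Gamma t_0}{2}}\,\Big(1-\frac1{2\Gamma T}\Big).\tag{B4}$$

Equations (4), (B3) and (B4), with $\operatorname{Var}O=M$, prove Eq. (16).

*Codes with a single $m$.* Write $K_N=\sum r/(2q_0)$, where $q_0=j$, $j+1$ and $j(j+1)$ for the three pairs. For $\mu=m$ and $\nu=m^2$, all three values of $q$ are at least $j>m$, and

$$q+\sqrt{q^2-m^2}\ge2q-\frac{m^2}{q}.$$

For loss and gain, $q=q_0$, and the right side is at least $2q_0[1-m^2/(2j^2)]$. For reciprocal noise, $q=q_0-m^2$, and it is at least

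$$2q_0\Big[1-\frac{m^2}{j(j+1)}\Big(1+\frac1{2j}\Big)\Big]\ge2q_0\Big(1-\frac{m^2}{j^2}\Big).$$

Inserting these bounds in Eq. (15) proves Eq. (18).
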